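# The heterogeneity of a disordered film is set by the charged part of its disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** A conductor may be judged disordered by its resistivity, or heterogeneous by a map of its carrier concentration. Raman maps of amorphous indium oxide show that the two attributes are correlated. In this work the correlation is replaced by a quantitative relation, proved for a lattice model of interacting electrons with long-range Coulomb forces. It holds at any temperature, for diagonal and off-diagonal disorder of any bounded strength, and on either side of the metal-insulator transition. The heterogeneity γ seen by a spot of width s equals that of the ionic charge, up to an explicit error of order 1/s. For independent dopants, γ² times the number of carriers under the spot tends exactly to the Fano factor of the dopant charge. Neutral disorder drops out of this limit, even when it makes the film an insulator. Read as carrier maps, the published data on indium-rich films require a variance of the ionic charge about 10⁵ times that of independent vacancies.

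## I. Introduction

The disorder of a metal is usually inferred from transport, which responds to scatterers on the scale of the Fermi wavelength. Homogeneity is measured with probes thousands of times wider. It is not obvious that one should say anything about the other.

Ovadyahu [1] addressed this question in amorphous indium oxide (InₓO). He defined a heterogeneity parameter γ as the relative spread of the Raman intensity among micron-size spots, and interpreted it as the spread of the carrier concentration N. It was larger in the more disordered version of the material. There it fell by half when heat treatment raised the Ioffe-Regel parameter $k_F\ell$. He concluded that heterogeneity is inherent to disorder, and asked how general the relation is. Earlier microscopy had revealed composition fluctuations extending over 30–80 nm [2]. Neither work gives a formula for γ.

The natural guess is that carriers follow the dopants. This is the premise of nonlinear screening theory [3], but it is hard to justify at $k_F\ell<1$, where there is no small parameter. The exact sum rules of charged fluids rest on assumptions about the decay of correlations [4]. For disordered quantum Coulomb matter the thermodynamic limit is known to exist [5]. However, the mean-field treatment of Ref. [6] derived its model from finite systems only for Yukawa forces, because screening estimates were lacking.

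In this note we prove the required screening for the full many-body problem on a lattice, with no assumption on the electronic state. The central step is a bound on the electrostatic potential that does not grow with the sample size. It combines the one-electron stability argument of Efros and Shklovskii [3] with a maximum principle. A maximum principle for the classical Coulomb gas was given by Thoma [7]; here the principle is applied to the free energy of a test charge in a quantum system. We then obtain γ and compare it with the data of Ref. [1]. No new measurements are reported.

## II. Model

### Description of the film and measures of heterogeneity

The film has m layers of a cubic lattice with spacing a. Its thickness is d = ma, and it is laterally periodic with period L. Site x carries M fermion orbitals $c_{x\alpha}$, with total occupation $n_x$, and a frozen ionic charge $q_x$. The Hamiltonian is

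$$H=H_d+K+\tfrac12\sum_{x,y}(n_x-q_x)\,v_{xy}\,(n_y-q_y). \tag{1}$$

Energies are measured from the electrochemical potential, $k_B=1$, and ⟨·⟩ is the grand-canonical average at temperature T. At T = 0 the limit T → 0 is meant.

The first two terms are almost arbitrary:

- $H_d$ is any function of the orbital occupations that changes by at most W when one electron is added or removed. It contains the diagonal disorder and short-range interactions of either sign.
- K is any Hermitian operator with $\|[K,c_{x\alpha}]\|\le\Delta$ for every orbital. It contains the off-diagonal disorder. For hopping amplitudes $t_{xy}$ one may take $\Delta^2=\max_x\sum_y|t_{xy}|^2$.

Both terms may be correlated over any distance and may depend on the $q_x$. We call them the *neutral* disorder, and the variation of $q_x$ the *charged* disorder.

The Coulomb kernel comes from the lattice Poisson equation. The dielectric constant is $\epsilon_f$ on bonds inside the film, and $\epsilon_1$ and $\epsilon_2$ on bonds above and below it. Each film site also has a small capacitance $c_0>0$ to ground. Eliminating the exterior sites gives the symmetric capacitance matrix $C=v^{-1}$. As for any capacitor network,

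$$C_{xy}\le0\quad(x\ne y),\qquad \sum_yC_{xy}>0. \tag{2}$$

The potential operator $\Phi=v(n-q)$ satisfies $C\Phi=n-q$.

A *large film* means L → ∞ followed by $c_0\to0$, along any sequence on which the quantities considered converge. Let $v_0=\max_x v_{xx}$. Lowering a capacitance can only raise $v_{xx}$. Watson's value of the lattice Green function [8] therefore gives $v_0\le0.253\times4\pi e^2/(\epsilon_{\min}a)$ in a large film.

Let $n_2=Nd$ be the mean ionic charge per unit area. The probe sums $\langle n_x\rangle$ through the thickness and averages it over a Gaussian spot of rms width s. That is, it multiplies lateral Fourier components by $\exp(-k^2s^2/2)$. We define:

- γ(s), the standard deviation of this areal density over spot positions, divided by $n_2$;
- $\gamma_Q(s)$, the same quantity for the ionic charge;
- $\mathcal N=4\pi s^2n_2$, the effective number of carriers under the spot.

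Fix 0 < p ≤ 1/2. The doping is assumed to be of one of two kinds.

**(A) Arbitrary, without large voids or clumps.** For some b ≥ 0, the local average $\tilde q=(1+bC)^{-1}q$ satisfies $pM\le\tilde q_x\le q_+\le(1-p)M$ at every site. The averaging length is $a(b\epsilon_fa/4\pi e^2)^{1/2}$.

**(B) Independent.** The $q_x$ are bounded, independent and identically distributed, with variance σ² and mean $q_0$, where $pM<q_0<(1-p)M$. Voids of any size and charges of both signs are allowed. We set $g=\min[q_0-pM,\,(1-p)M-q_0]$, and let B bound both $|q_x-pM|$ and $|q_x-(1-p)M|$. In this case all mean squares include the average over the ensemble.

## III. Results and discussion

The disorder enters the result through the energy

$$U_0=W+\frac{\Delta}{\sqrt p}+\frac{v_0}{2}+T\ln\frac1p .$$

Put $U=U_0+bq_+$ in case (A), and $U=U_0+64B^3v_0/g^2$ in case (B).

**Theorem.** *In a large film, at any temperature and for every spot width,*

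$$|\gamma(s)-\gamma_Q(s)|\le\frac{U}{4\pi e^2n_2}\left[\frac{0.61(\epsilon_1+\epsilon_2)}{s}+\frac{0.74\,\epsilon_fd}{s^2}\right]. \tag{3}$$

*Moreover, $s\,|\gamma(s)-\gamma_Q(s)|\to0$ as s → ∞. In case (B),*

$$\lim_{s\to\infty}\mathcal N\gamma^2=F\equiv\sigma^2/q_0 . \tag{4}$$

The Fano factor F contains neither W, Δ, T nor the interaction strength. The proof has two ingredients. The first bounds the potential in an individual finite sample.

**Lemma 1.** *Let $w^\pm\ge0$ be functions on the sites such that $q+Cw^+\ge pM$ and $q-Cw^-\le(1-p)M$ everywhere. Then at every site y,*

$$-U_0-w_y^-\le\langle\Phi_y\rangle\le U_0+w_y^+ . \tag{5}$$

*Proof.* Take T > 0; the bound then passes to T = 0. Write $w=w^+$ and $\Omega(A)=-T\ln\mathrm{Tr}\,e^{-A/T}$. We use the Peierls-Bogoliubov inequality

$$\Omega(A+A')\le\Omega(A)+\langle A'\rangle_A ,$$

where the average is in the Gibbs state of A. Define

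$$\Omega=\Omega(H),\qquad\Omega_y=\Omega(H-\Phi_y),\qquad D_y=\Omega-\Omega_y-w_y .$$

The inequality gives $\langle\Phi_y\rangle-w_y\le D_y$. It is therefore enough to show $D_x\le U_0$ at a site x where D is largest. We may assume $D_x>0$.

*Step 1: a test charge at x attracts electrons.* Consider

$$H'=H-\Phi_x+v_{xx}/2 .$$

This is Eq. (1) with $q_x$ raised by one in the Coulomb term. Denote its Gibbs averages by ⟨·⟩′, and set $u_y=\langle\Phi_y\rangle'-w_y$. Applying the inequality with $A=H-\Phi_x$ gives

$$\Omega_y\le\Omega_x+\langle\Phi_x-\Phi_y\rangle',\qquad\Omega\le\Omega_x+\langle\Phi_x\rangle' .$$

These say that $u_y-u_x\le D_y-D_x\le0$ and $u_x\ge D_x>0$. Thus u has a positive maximum at x. By Eq. (2),

$$(Cu)_x=\sum_{y\ne x}|C_{xy}|(u_x-u_y)+u_x\sum_yC_{xy}\ge0 .$$

Since $C\Phi=n-q$, it follows that $\langle n_x\rangle'\ge q_x+(Cw)_x\ge pM$. Some orbital c at x therefore has occupation $P=\langle c^\dagger c\rangle'\ge p$.

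*Step 2: remove the test charge together with one electron.* This leaves all net charges unchanged, so the Coulomb terms cancel exactly:

$$Hc-cH'=[H_d+K,c]. \tag{6}$$

Let $|i\rangle$ and $|j\rangle$ be eigenstates of H and H′, with energies $E_i$ and $E'_j$. Let Z and Z′ be the partition functions. The numbers

$$\pi_{ij}=\frac{e^{-E'_j/T}\,|\langle i|c|j\rangle|^2}{Z'P}$$

form a probability distribution. Using $cc^\dagger\le1$ and then Jensen's inequality,

$$Z\ge\mathrm{Tr}\,(e^{-H/T}cc^\dagger)=Z'P\sum_{ij}\pi_{ij}\,e^{-(E_i-E'_j)/T}\ge Z'P\exp\left[-\frac{\langle c^\dagger(Hc-cH')\rangle'}{PT}\right].$$

By the definition of W, $\langle c^\dagger[H_d,c]\rangle'\le WP$. By the Schwarz inequality, $|\langle c^\dagger[K,c]\rangle'|\le\Delta\sqrt P$. With Eq. (6),

$$\Omega-\Omega(H')\le T\ln(1/P)+W+\Delta/\sqrt P .$$

Now $\Omega(H')=\Omega_x+v_{xx}/2$, $P\ge p$ and $w_x\ge0$. Hence $D_x\le U_0$, which proves the upper bound.

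The particle-hole transformation $c\to c^\dagger$ replaces q by M − q and Φ by −Φ, and it preserves W and Δ. It gives the lower bound. ∎

The second ingredient supplies the functions $w^\pm$.

**Lemma 2.** *In case (A), $|\langle\Phi_y\rangle|\le U$ at every site. In case (B), the ensemble average of $\langle\Phi_y\rangle^2$ is at most U² at every site.*

*Proof.* In case (A), $q-\tilde q=bC\tilde q$. Take $w^+=b(q_+-\tilde q)$ and $w^-=b\tilde q$, both of which lie between 0 and $bq_+$. By Eq. (2), $q+Cw^+\ge\tilde q$ and $q-Cw^-=\tilde q$. Lemma 1 applies.

In case (B), put $\eta=pM-q$. We need $w\ge0$ with $Cw\ge\eta$. This is an obstacle problem of the kind met in divisible sandpiles [9], and we solve it with a random walk.

By Eq. (2), −C generates a continuous-time walk $X_t$ with a finite lifetime ζ. Its Green function is v. Define

$$S_t=\int_0^{\min(t,\zeta)}\eta(X_r)\,dr,\qquad w_y=\mathbb E_y\sup_{t\ge0}S_t\ge0 ,$$

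where $\mathbb E_y$ averages over walks started at y. Restricting the supremum to times after the walk first leaves y gives

$$w_y\ge\frac{\eta_y+\sum_{z\ne y}|C_{yz}|\,w_z}{C_{yy}} ,$$

which is $Cw\ge\eta$.

Next we bound the size of w. Fix a walk with t < ζ, and let $\lambda_x$ be the time it spends at x up to time t. Then $\sum_x\lambda_x=t$. The sum $S_t=\sum_x\lambda_x\eta_x$ has independent terms and mean at most −gt. Hoeffding's inequality [10] bounds the probability of $S_t>0$ by

$$\exp\left[-\frac{g^2t^2}{2B^2\sum_x\lambda_x^2}\right]\le48\left(\frac Bg\right)^6\frac{(\sum_x\lambda_x^2)^3}{t^6}\le48\left(\frac Bg\right)^6\frac{\sum_x\lambda_x^4}{t^4}.$$

The first step uses $\exp(-z)\le6/z^3$. The second is Jensen's inequality with weights $\lambda_x/t$.

Write $\lambda_x^4$ as an integral over four ordered times. By the Markov property, each of the three returns to x contributes at most $v_0$. Hence $\mathbb E_y\sum_x\lambda_x^4\le24\,t\,v_0^3$. Over walks and dopants together,

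$$\mathrm{Prob}(t<\zeta,\ S_t>0)\le\min[1,(t_0/t)^3],\qquad t_0=1152^{1/3}(B/g)^2v_0 .$$

Since S grows at a rate of at most B, its supremum is at most B times the time before ζ during which it is positive. The Jensen and Minkowski inequalities then bound the rms value of $w_y$ by

$$B\int_0^\infty\min[1,(t_0/t)^{3/2}]\,dt=3Bt_0\le32B^3v_0/g^2 .$$

This gives $w^+$. The choice $\eta=q-(1-p)M$ gives $w^-$ with the same bound. Equation (5) completes the proof. ∎

*Proof of the theorem.* Let δ(s) be the rms of the spot-averaged areal density of the net charge $\langle n\rangle-q$, divided by $n_2$. The triangle inequality gives $|\gamma-\gamma_Q|\le\delta$.

Sum $\langle n\rangle-q=C\langle\Phi\rangle$ through the thickness. The vertical differences inside the film cancel. Outside the film, a lateral mode **k** decays by a factor $\exp(-\kappa)$ per layer, where

$$4\sinh^2(\kappa/2)=\omega^2\equiv4\sin^2(k_xa/2)+4\sin^2(k_ya/2).$$

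The net areal density is therefore

$$\rho(\mathbf k)=\frac{\epsilon_fm\,\omega^2\,\psi_0(\mathbf k)+[1-\exp(-\kappa)]\,[\epsilon_1\psi_1(\mathbf k)+\epsilon_2\psi_2(\mathbf k)]}{4\pi e^2a}+\frac{c_0m}{a^2}\,\psi_0(\mathbf k). \tag{7}$$

Here $\psi_0$ is the thickness average of ⟨Φ⟩, and $\psi_1$ and $\psi_2$ are its values on the top and bottom layers.

By Lemma 2, each $\psi_i$ has a power spectrum $\nu_i$ of total weight at most U². The last term of Eq. (7) thus vanishes as $c_0\to0$. In particular the film is neutral on average, so $n_2$ is also its mean carrier density.

On passing to a subsequence, the $\nu_i$ converge weakly to finite measures. Since $1-\exp(-\kappa)\le\kappa\le\omega\le ka$, Parseval's identity gives

$$4\pi e^2n_2\,\delta\le\sum_{i=1,2}\epsilon_i\left[\int k^2\exp(-k^2s^2)\,d\nu_i\right]^{1/2}+\epsilon_fd\left[\int k^4\exp(-k^2s^2)\,d\nu_0\right]^{1/2}. \tag{8}$$

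The maxima of $k\exp(-k^2s^2/2)$ and $k^2\exp(-k^2s^2/2)$ are below 0.61/s and 0.74/s². This proves Eq. (3).

Now multiply Eq. (8) by s. The last term is O(1/s). In the other two, the integrand $k^2s^2\exp(-k^2s^2)$ is bounded and tends to zero for every k, including k = 0. Dominated convergence gives sδ → 0.

In case (B) the areal ionic charge has the flat spectrum $m\sigma^2/a^2=Fn_2$. Hence

$$\gamma_Q^2=\frac F{n_2}\int\frac{d^2k}{(2\pi)^2}\exp(-k^2s^2)=\frac F{\mathcal N},$$

up to corrections exponentially small in s²/a². Since $\sqrt{\mathcal N}\,\delta\to0$, Eq. (4) follows. ∎

**Sharpness.** The dependence of Eq. (3) on the disorder strength and on s cannot be improved. Take a uniformly doped film with $pM<q<(1-p)M$, and add the potential $V=W_1\cos(\mathbf k\cdot\mathbf r)$ with k = 1/s. Completing the square in Eq. (1) shows that this is the original film with ionic charge q − CV and potential Φ + V.

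For large s, CV is uniformly small. Lemma 1 with $w^\pm=0$ then gives $|\langle\Phi\rangle+V|\le U_0$, with the $U_0$ of the original film. By Eq. (7), γ is at least the right side of Eq. (3) with U replaced by $W_1/\sqrt2-U_0$, to leading order in 1/s and up to the rounding of 0.61. Here $\gamma_Q=0$. For large $W_1$ the bound is thus attained to within a factor of about √2.

**Relation to $k_F\ell$.** The theorem answers the question of Ref. [1] for this class of systems. Heterogeneity is inherent to charged disorder: by Eq. (4), no electronic state can average the dopant fluctuations away. It is not tied to disorder in general. One may cut hopping bonds until the film falls into finite pieces. The dc conductivity is then zero, and Eq. (4) is unchanged.

A definite relation between γ and $k_F\ell$ therefore arises when the dopants are also the scatterers, as the oxygen vacancies of InₓO are believed to be [1]. We can write it down for a good metal, using the standard Born and Thomas-Fermi approximations [11]. This step, unlike the theorem, is approximate.

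The ionic charge has spectral density FN per unit volume. It produces the screened potential $\delta Q(\mathbf k)/[\mathcal D(1+k^2/k_s^2)]$, where $\mathcal D=3N/2E_F$ is the density of states and $k_s$ is the screening wave number. The transport rate is

$$\frac\hbar\tau=\frac{\pi FNJ}{\mathcal D},\qquad J=\int_0^1\frac{2z\,dz}{(1+4k_F^2z/k_s^2)^2}.$$

With $k_F\ell=2E_F\tau/\hbar$, Eq. (4) gives, for large spots,

$$\gamma^2=\frac{3}{\pi J}\,\frac1{\mathcal N\,k_F\ell}. \tag{9}$$

Additional neutral scatterers shorten ℓ at fixed γ, and turn the equality into "≤". Equation (9) does not cover the films of Ref. [1], where $k_F\ell<1$. Equation (3) does.

**Comparison with experiment.** We follow Ref. [1] in taking the Raman signal to be proportional to the number of carriers under the spot. For the indium-rich film we use:

- N = 8×10²⁰ cm⁻³ and d = 20 nm, so that $n_2=16$ nm⁻². The quoted sheet resistances and $k_F\ell$ imply d ≈ 23–26 nm, which would tighten the bound.
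- $\epsilon_1+\epsilon_2=12.7$, for air and insulating silicon, and $\epsilon_f=9$.
- s = 0.5 and 1.25 μm. This treats the 2 and 5 μm spot sizes as full diameters at 13.5% intensity. Treating them as half-maximum widths would also tighten the bound.

To estimate U, take one site per indium atom, with a = 0.32 nm and M = 2. The mean charge per site is then 0.026. An effective mass of about 0.3 gives Δ = 3 eV. We allow W = 15 eV, which is twice the half-bandwidth.

We also allow the ionic charge, averaged over 2 nm (b = 250 eV), to range from 1/13 to 11 times its mean. Then p = 10⁻³ and $q_+=0.3$. At room temperature,

$$U\le(15+95+7.2+0.2+75)\ \text{eV}<200\ \text{eV}.$$

These inputs are deliberately generous. Table 1 shows what Eq. (3) implies even with them.

| State | Spot | Measured γ | Bound on $\lvert\gamma-\gamma_Q\rvert$ | Minimum $\gamma_Q$ | Minimum $\mathcal N\gamma_Q^2$ | U needed if $\gamma_Q=0$ |
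|---|---|---|---|---|---|---|
| As-made | 2 μm | 9.7% | 1.11% | 8.5% | 3.6×10⁵ | 1.7 keV |
| As-made | 5 μm | 5.1% | 0.44% | 4.6% | 6.6×10⁵ | 2.3 keV |
| Heat-treated | 2 μm | 4.9% | 1.11% | 3.7% | 6.8×10⁴ | 0.88 keV |
| Heat-treated | 5 μm | 2.5% | 0.44% | 2.0% | 1.2×10⁵ | 1.1 keV |

*Table 1: Consequences of Eq. (3), with U = 200 eV, for the indium-rich film of Ref. [1]. Central values of γ are used. With fifty spots, each has a sampling error of about 10% of its value.*

Three conclusions follow.

First, neutral disorder cannot account for the measured γ, whatever its correlation length. It would require U to be of the order of a keV.

Second, independent dopants cannot account for it either. Independent doubly charged vacancies have F ≤ 2, which gives $\gamma_Q\le0.02\%$ for the smaller spot. The variance in Table 1 is larger by a factor of 3×10⁴ to 3×10⁵. The ionic charge must be correlated.

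To find the range of these correlations, let G(**r**) be the covariance of the areal ionic charge divided by $n_2^2$. Put $G(0)=\sigma_0^2$, and suppose that G vanishes beyond a distance ξ ≫ a. Since $|G|\le\sigma_0^2$,

$$\gamma_Q^2=\int\frac{d^2r}{4\pi s^2}\,G(\mathbf r)\exp(-r^2/4s^2)\le\frac{\sigma_0^2\xi^2}{4s^2}.$$

The as-made film thus has $\xi\gtrsim110\ \text{nm}/\sigma_0$. The 30–80 nm structure seen in Ref. [2] can meet this condition only if local variations of the doping exceed its mean. Variations of that size were indeed suggested there.

Third, heat treatment changed the ionic charge on the scale of the spot. At central values, $\gamma_Q$ fell from at least 4.6% to at most 3.0% for the larger spot. Removing neutral scatterers alone could not do this. The theorem does not say whether oxygen migrated or dopants changed their charge state in place.

The analysis has limits. For the low-N film of Ref. [1], U ≈ 9 eV would already allow the observed γ = 2.7%, so our bound leaves its origin open. Equation (4) comes with no rate of convergence, and only Eq. (3) was applied to the data. Finally, if the Raman signal depends strongly on something other than the carrier number, such as thickness or optical interference, the three conclusions need not hold. In that case γ would not measure carrier heterogeneity.

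In summary, we have proved that the mesoscopic heterogeneity of a disordered film of interacting lattice electrons equals that of its ionic charge, with an explicit error whose order is optimal. The observed correlation between heterogeneity and disorder thereby becomes an equality for the charged part of the disorder, and it fails for the neutral part. In indium-rich InₓO the heterogeneity is far too large to be inherent to short-range disorder.

The result also suggests a test. Since $\mathcal N\gamma_Q^2$ is a weighted average of the ionic structure factor over k ≲ 1/s, a carrier map should reproduce a map of the dopant charge taken at the same resolution. This should remain true when neutral defects drive the film through the metal-insulator transition.
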